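# A short proof of the description and characterization theorems of non-Gaussian analysis

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

White noise analysis owes much of its usefulness to theorems that identify its test and generalized functions with holomorphic functions. For non-Gaussian measures, Appell polynomials take the place of Hermite polynomials. This idea is due to Daletsky [Da91] and was developed for smooth measures in [ADKS96]. Westerkamp's thesis [W95] and the joint paper [KSWY98] extended it to measures with an analytic Laplace transform. For later developments see [KSS97, GJRS15].

*Aim of this note.* We give a short proof of the main theorem of [W95], the description of the test function space, and of the two characterization theorems that accompany it. These are Theorems 28, 33 and 35 of the thesis. None of its lemmas is assumed.

*Central results.* Let $\mu$ be any probability measure on a co-nuclear space $\mathcal N'$ whose Laplace transform is holomorphic at zero. Then

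- the test function space $(\mathcal N)^1_\mu$ is the space $\mathcal E^1_{\min}(\mathcal N')$ of entire functions of order one and minimal type, and so does not depend on $\mu$ (Theorem 6);
- the convolution $C_\mu$ is an automorphism of this space (Theorem 7);
- the $S_\mu$-transform identifies the distributions with the germs of holomorphic functions at zero (Theorem 8).

*Earlier proofs.* In [W95, KSWY98], Cauchy's inequality, a polarization estimate and the kernel theorem are used to bound Taylor kernels, moment kernels and Appell kernels. One inclusion then follows from a growth estimate for Appell polynomials, and the other from a reordering of double series. The convolution is treated afterwards, through a generalized Radon–Nikodym derivative. The closest later work is [FKLOS19], which is based on weighted $\ell^1$-norms and bounds for the kernels of generating functions. It covers the larger class of Sheffer sequences, which we do not consider.

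*The simplification.* A function of small exponential type changes little under translation, and hence under convolution. In suitable Hilbert norms this reads
$$\|C_\mu-1\|<1 .$$
Since $C_\mu$ turns Appell expansions into Taylor expansions, this single inequality gives both inclusions and the invertibility of $C_\mu$. No growth estimates for Appell or moment kernels are needed, and no series is reordered. The conclusion is also sharper: the individual Hilbert spaces of high order are already independent of $\mu$, whereas the estimates of [W95] require a change of indices.

Nuclearity enters only through the fact that a Hilbert–Schmidt embedding puts tori of every dimension inside one ball. Parseval's identity on these tori replaces the combination of Cauchy's inequality, polarization and the kernel theorem.

*Sources of the ideas.* Expanding analytic functions by a small perturbation of the Taylor basis is the Paley–Wiener method, see Boas [Bo40]. Appell expansions in one variable were studied by Banach space methods in [Bu73, Gr88]. Estimate (9) below is of Bernstein type, and its dual form is related to Våge's inequality [HØUZ96, Prop. 3.3.2]. Parseval's identity on tori of arbitrary dimension is a standard tool in Bohr's theory of Dirichlet series [DGMS19]. Its Gaussian counterpart is the Bargmann–Segal norm [GKS97, BG26]. Up to constants, the statements of Lemmas 2–4 occur in [W95]; we prove them directly.

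## 2 Preliminaries

### 2.1 Nuclear triples

Let $\mathcal N\subset\mathcal H\subset\mathcal N'$ be a real nuclear triple, with
$$\mathcal N=\bigcap_{p\in\mathbb N}\mathcal H_p,\qquad \mathcal N'=\bigcup_{p\in\mathbb N}\mathcal H_{-p}.$$
The $\mathcal H_p$ are separable Hilbert spaces with increasing norms $|\cdot|_p$, each containing $\mathcal N$ densely, and $\mathcal H_{-p}=\mathcal H_p'$. For each $p$ there is $p'>p$ such that $\mathcal H_{p'}\hookrightarrow\mathcal H_p$ has finite Hilbert–Schmidt norm $h_{p',p}$. The adjoint embedding $\mathcal H_{-p}\hookrightarrow\mathcal H_{-p'}$ has the same Hilbert–Schmidt norm. We put $|x|_{-p}=\infty$ for $x\in\mathcal N'\setminus\mathcal H_{-p}$.

The subscript $\mathbb C$ denotes complexification, and $\langle\cdot,\cdot\rangle$ is bilinear. We keep the symbols $|\cdot|_{\pm p}$ for the norms of Hilbert tensor powers. The symmetric power $\mathcal N_{\mathbb C}^{\hat\otimes n}$ is the projective limit of the $\mathcal H_{p,\mathbb C}^{\hat\otimes n}$, and the tensors $\theta^{\otimes n}$, $\theta\in\mathcal N_{\mathbb C}$, are total in all these spaces. By the Cauchy–Schwarz inequality, contracting a kernel $f$ with a kernel $\Phi$ of lower order gives a kernel of $p$-norm at most $|\Phi|_{-p}|f|_p$.

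Now let $K\hookrightarrow L$ be an embedding of separable Hilbert spaces, real or complex, with Hilbert–Schmidt norm $h<\infty$. By the spectral theorem, every finite dimensional subspace $W\subset K$ has a basis $e_1,\dots,e_d$ that is orthonormal in $K$ and orthogonal in $L$. We call such a basis *adapted*. It satisfies
$$\Big|\sum_j w_je_j\Big|_L^2=\sum_j|w_j|^2|e_j|_L^2\le h^2r^2\qquad\text{if all }|w_j|\le r. \tag{1}$$
The bound does not depend on $W$.

### 2.2 Holomorphic functions and their kernels

A function is *G-holomorphic* if it is holomorphic on the finite dimensional sections of its domain, and *holomorphic* if it is also continuous [Di81].

**Lemma 1.** *Let $K\hookrightarrow L$ be as above and complex, let $V$ be a dense subspace of $K$, and let $0<R\le\infty$. Suppose that $F$ is G-holomorphic on $\{\theta\in V:|\theta|_L<R\}$ and that*
$$M(\rho):=\sup\{|F(\theta)|:\theta\in V,\ |\theta|_L\le\rho\}$$
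*is finite for $\rho<R$. Then $F(\theta)=\sum_n\langle F^{(n)},\theta^{\otimes n}\rangle$ with unique kernels $F^{(n)}\in(K')^{\hat\otimes n}$, and*
$$\sum_{n=0}^\infty r^{2n}|F^{(n)}|_{K'}^2\le M(hr)^2,\qquad 0<hr<R. \tag{2}$$

*Proof.* Let $A_n=\frac1{n!}\,\mathrm d^nF(0)$, a symmetric $n$-linear form on $V$. Expanding $t\mapsto F(t\theta)$ gives $F(\theta)=\sum_nA_n(\theta,\dots,\theta)$.

Take a finite dimensional $W\subset V$ with an adapted basis. By (1), the function
$$F\Big(\sum_jw_je_j\Big)=\sum_\alpha c_\alpha w^\alpha$$
is holomorphic near the closed polydisc of radius $r$ and bounded on that polydisc by $M(hr)$. For $|\alpha|=n$, the coefficient $c_\alpha$ is the sum of the numbers $A_n(e_{j_1},\dots,e_{j_n})$ with $w_{j_1}\cdots w_{j_n}=w^\alpha$. These numbers are all equal, so
$$\|A_n|_W\|_{HS}^2=\sum_{j_1,\dots,j_n}|A_n(e_{j_1},\dots,e_{j_n})|^2\le\sum_{|\alpha|=n}|c_\alpha|^2 .$$
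Parseval's identity on the torus $|w_1|=\dots=|w_d|=r$ now gives
$$\sum_nr^{2n}\|A_n|_W\|_{HS}^2\le M(hr)^2 .$$

Since $W$ may contain any $n$ given vectors, $A_n$ is bounded in the norm of $K$ and extends to $K$. Next let $W$ run through the spans of the initial segments of an orthonormal basis of $K$ lying in $V$. The coefficients of $A_n$ in this basis are then seen to be square summable. They are the coordinates of $F^{(n)}$, and (2) follows by monotone convergence. The kernels are unique because the $A_n$ are. $\square$

We use two spaces of holomorphic functions. The space $\mathrm{Hol}_0(\mathcal N_{\mathbb C})$ of germs at zero is the inductive limit of the spaces of bounded holomorphic functions on the balls $\{\theta\in\mathcal N_{\mathbb C}:|\theta|_p<\rho\}$, with their supremum norms.

The space $\mathcal E^1_{\min}(\mathcal N'_{\mathbb C})$ consists of the functions on $\mathcal N'_{\mathbb C}$ that are entire on each $\mathcal H_{-p,\mathbb C}$ and for which all the norms
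$$\mathrm n_{p,\varepsilon}(f)=\sup_{z\in\mathcal H_{-p,\mathbb C}}|f(z)|\,e^{-\varepsilon|z|_{-p}},\qquad p\in\mathbb N,\ \varepsilon>0,$$
are finite. These norms define its topology. By the identity theorem for $t\mapsto f(x+ty)$, such a function is determined by its restriction to $\mathcal N'$. The space of restrictions is denoted by $\mathcal E^1_{\min}(\mathcal N')$, and we identify the two spaces.

Throughout, $\varepsilon_q=2^{-q/2}$. For $p,q\in\mathbb N$ let $\mathrm E_{p,q}$ be the Hilbert space of power series
$$f(z)=\sum_{n=0}^\infty\langle z^{\otimes n},f^{(n)}\rangle,\qquad \|f\|_{p,q}^2:=\sum_{n=0}^\infty(n!)^2\,2^{nq}\,|f^{(n)}|_p^2<\infty ,$$
where $z\in\mathcal H_{-p,\mathbb C}$ and $f^{(n)}\in\mathcal H_{p,\mathbb C}^{\hat\otimes n}$. The finite sums with kernels in $\mathcal N_{\mathbb C}^{\hat\otimes n}$ form the space $\mathcal P(\mathcal N')$ of continuous polynomials. It is dense in every $\mathrm E_{p,q}$.

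**Lemma 2.** *As topological vector spaces, $\mathcal E^1_{\min}(\mathcal N'_{\mathbb C})=\operatorname{pr\,lim}_{p,q}\mathrm E_{p,q}$.*

*Proof.* For $f\in\mathrm E_{p,q}$ we have $|f^{(n)}|_p\le\|f\|_{p,q}\,\varepsilon_q^n/n!$. So the series converges uniformly on bounded sets, $f$ is entire, and
$$\mathrm n_{p,\varepsilon_q}(f)\le\|f\|_{p,q}. \tag{3}$$

Conversely, let $f\in\mathcal E^1_{\min}(\mathcal N'_{\mathbb C})$ and $p,q$ be given. Choose $p'$ with $h=h_{p',p}<\infty$, and put $\varepsilon=\varepsilon_q$ and $N=\mathrm n_{p',\varepsilon/(4h)}(f)$. Lemma 1 with $V=K=\mathcal H_{-p,\mathbb C}$ and $L=\mathcal H_{-p',\mathbb C}$ gives
$$\sum_nr^{2n}|f^{(n)}|_p^2\le N^2e^{\varepsilon r/2},\qquad r>0 .$$
Integrating against $\varepsilon e^{-\varepsilon r}\,\mathrm dr$ yields $\sum_n(2n)!\,2^{nq}|f^{(n)}|_p^2\le2N^2$. Since $(n!)^2\le(2n)!$, we obtain $\|f\|_{p,q}\le\sqrt2\,N$. $\square$

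**Note.** By uniqueness, the kernels of $f\in\mathcal E^1_{\min}(\mathcal N'_{\mathbb C})$ do not depend on $p$. Hence they lie in $\mathcal N_{\mathbb C}^{\hat\otimes n}$, and the Taylor series of $f$ converges in $\mathcal E^1_{\min}(\mathcal N'_{\mathbb C})$.

## 3 Test functions and distributions

### 3.1 Analytic measures

Let $\mu$ be a probability measure on the cylinder $\sigma$-algebra of $\mathcal N'$. We impose one condition.

**Assumption.** The Laplace transform $l_\mu(\theta)=\int e^{\langle x,\theta\rangle}\,\mathrm d\mu(x)$ exists and is holomorphic near $0\in\mathcal N_{\mathbb C}$.

This is the class $\mathcal M_a(\mathcal N')$ of [W95].

**Lemma 3.** *There are $p_0\in\mathbb N$ and $a>0$ with $\int e^{a|x|_{-p_0}}\,\mathrm d\mu(x)\le4$. In particular, $\mu(\mathcal H_{-p_0})=1$.*

*Proof.* Choose $p$ and $\rho>0$ such that $l_\mu(\xi)\le2$ for all $\xi\in\mathcal N$ with $|\xi|_p\le\rho$. Choose $p_0$ with $h=h_{p_0,p}<\infty$ and put $a=\rho/h$.

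Let $W\subset\mathcal N$ be finite dimensional, with a basis adapted to $\mathcal H_{p_0}\hookrightarrow\mathcal H_p$. The norm of $x\in\mathcal N'$ as a functional on $(W,|\cdot|_{p_0})$ is $|x|_W=(\sum_j\langle x,e_j\rangle^2)^{1/2}$. Put $\xi=a\sum_js_je_j$ with independent fair signs $s_j=\pm1$. Then $|\xi|_p\le\rho$ by (1), and $\mathbb E\langle x,\xi\rangle^2=a^2|x|_W^2$.

The function $\cosh\sqrt t=\sum_nt^n/(2n)!$ is convex for $t\ge0$. By Jensen's inequality and the symmetry of $\xi$,
$$\cosh(a|x|_W)\le\mathbb E\cosh\langle x,\xi\rangle=\mathbb E\,e^{\langle x,\xi\rangle}.$$
Hence $\int e^{a|x|_W}\,\mathrm d\mu(x)\le2\,\mathbb E\,l_\mu(\xi)\le4$. Let $W$ increase through a sequence whose union is dense in $\mathcal N$. Then $|x|_W\uparrow|x|_{-p_0}$ for every $x\in\mathcal N'$, and monotone convergence finishes the proof. $\square$

We fix $p_0$ and $a$, put $\delta_q=3\varepsilon_q/a$, and choose $q_0$ with $\delta_{q_0}<1$. Since $e^{tu}-1\le t(e^u-1)$ for $0\le t\le1$, the lemma gives
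$$\int\big(e^{\varepsilon_q|x|_{-p}}-1\big)\,\mathrm d\mu(x)\le\delta_q<1,\qquad p\ge p_0,\ q\ge q_0. \tag{4}$$

### 3.2 Appell polynomials

The Appell polynomials of $\mu$ are defined by the expansion, for $\theta$ near zero,
$$e_\mu(\theta;z):=\frac{e^{\langle z,\theta\rangle}}{l_\mu(\theta)}=\sum_{n=0}^\infty\frac1{n!}\langle P_n^\mu(z),\theta^{\otimes n}\rangle,\qquad z\in\mathcal N'_{\mathbb C}.$$
The kernels $P_n^\mu(0)$ exist by Lemma 1 applied to $1/l_\mu$; their size will play no role. Multiplication by the exponential series gives
$$P_n^\mu(z)=\sum_{k=0}^n\binom nk z^{\otimes k}\,\hat\otimes\,P_{n-k}^\mu(0),\qquad P_0^\mu=1. \tag{5}$$
Thus, for $\varphi^{(n)}\in\mathcal N_{\mathbb C}^{\hat\otimes n}$, the function $\langle P_n^\mu(z),\varphi^{(n)}\rangle$ is a continuous polynomial with leading term $\langle z^{\otimes n},\varphi^{(n)}\rangle$. By induction on the degree, each $\varphi\in\mathcal P(\mathcal N')$ is a finite sum $\sum_n\langle P_n^\mu,\varphi^{(n)}\rangle$ in exactly one way.

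Following [W95], set
$$\|\varphi\|_{p,q,\mu}^2=\sum_n(n!)^2\,2^{nq}\,|\varphi^{(n)}|_p^2 .$$
Let $(\mathcal H_p)^1_{q,\mu}$ be the completion of $\mathcal P(\mathcal N')$ in this norm. The test function space and the convolution are
$$(\mathcal N)^1_\mu=\operatorname*{pr\,lim}_{p,q}\,(\mathcal H_p)^1_{q,\mu},\qquad C_\mu f(z)=\int f(z+x)\,\mathrm d\mu(x).$$

**Lemma 4.** *The convolution sends $\langle P_n^\mu(z),\varphi^{(n)}\rangle$ to $\langle z^{\otimes n},\varphi^{(n)}\rangle$. Consequently*
$$\|\varphi\|_{p,q,\mu}=\|C_\mu\varphi\|_{p,q},\qquad\varphi\in\mathcal P(\mathcal N'). \tag{6}$$

*Proof.* Fix $z\in\mathcal N'_{\mathbb C}$ and $\theta\in\mathcal N_{\mathbb C}$. For small complex $t$,
$$\int e_\mu(t\theta;z+x)\,\mathrm d\mu(x)=e^{t\langle z,\theta\rangle},$$
and the integrand is bounded by a fixed multiple of $e^{a|x|_{-p_0}}$. We may therefore differentiate $n$ times at $t=0$ under the integral. This proves the claim for $\varphi^{(n)}=\theta^{\otimes n}$.

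These tensors are total. Both sides of the claim are linear and continuous in $\varphi^{(n)}$, because $|P_n^\mu(z+x)|_{-p}$ is $\mu$-integrable for large $p$ by (5) and Lemma 3. $\square$

### 3.3 Description of the test functions

The following estimate is the main step.

**Proposition 5.** *For $p\ge p_0$ and $q\ge q_0$, the convolution maps $\mathrm E_{p,q}$ into itself, and*
$$\|C_\mu f-f\|_{p,q}\le\delta_q\|f\|_{p,q}. \tag{7}$$

*Proof.* We first show that, for $x\in\mathcal H_{-p}$,
$$\|f(\cdot+x)-f\|_{p,q}\le\big(e^{\varepsilon_q|x|_{-p}}-1\big)\|f\|_{p,q}. \tag{8}$$
Let $D_x$ be the derivative in the direction $x$. The $n$-th kernel of $D_xf$ is $n+1$ times the contraction of $f^{(n+1)}$ with $x$. Therefore
$$\|D_xf\|_{p,q}^2\le|x|_{-p}^2\sum_{n=0}^\infty\big((n+1)!\big)^2\,2^{nq}\,|f^{(n+1)}|_p^2\le\varepsilon_q^2\,|x|_{-p}^2\,\|f\|_{p,q}^2. \tag{9}$$
So the series for $e^{D_x}$ converges in operator norm. Point evaluations are continuous by (3), and Taylor's formula gives $e^{D_x}f=f(\cdot+x)$. This proves (8).

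The map $x\mapsto e^{D_x}f$ is continuous on the separable space $\mathcal H_{-p}$, which carries $\mu$. By (8) and (4) it is Bochner integrable in $\mathrm E_{p,q}$. Evaluation at points shows that its integral is $C_\mu f$. Integrating (8) and using (4) gives (7). $\square$

**Theorem 6.** *Let $\mu\in\mathcal M_a(\mathcal N')$. For $p\ge p_0$ and $q\ge q_0$ one has $(\mathcal H_p)^1_{q,\mu}=\mathrm E_{p,q}$, with*
$$(1-\delta_q)\|\varphi\|_{p,q}\le\|\varphi\|_{p,q,\mu}\le(1+\delta_q)\|\varphi\|_{p,q}. \tag{10}$$
*In particular, as topological vector spaces,*
$$(\mathcal N)^1_\mu=\mathcal E^1_{\min}(\mathcal N').$$

*Proof.* For polynomials, (10) follows from (6), (7) and the triangle inequality. Hence the identity map of $\mathcal P(\mathcal N')$ extends to an isomorphism between the completions $(\mathcal H_p)^1_{q,\mu}$ and $\mathrm E_{p,q}$. These isomorphisms commute with the linking maps, since they do so on polynomials. The indices $p\ge p_0$, $q\ge q_0$ are cofinal, so the two projective limits agree. Now apply Lemma 2. $\square$

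From now on we write $(\mathcal N)^1$ for this space.

**Note.** By (3) and Lemma 3, the natural map $(\mathcal N)^1\to L^2(\mu)$ is continuous. Its injectivity is a separate question and is not used here. Kachanovsky and Koshkin [KK99] showed that injectivity can fail even if no nonzero polynomial vanishes $\mu$-almost everywhere; see also [GJRS15, Section 4]. Theorem 6 concerns functions defined at every point and needs no condition of this kind.

### 3.4 Distributions

We recall the objects that occur in the last theorem. For $\Phi^{(n)}\in(\mathcal N_{\mathbb C}^{\hat\otimes n})'$, the functional $Q_n^\mu(\Phi^{(n)})$ acts on a polynomial $\varphi=\sum_m\langle P_m^\mu,\varphi^{(m)}\rangle$ by
$$\langle\!\langle Q_n^\mu(\Phi^{(n)}),\varphi\rangle\!\rangle_\mu:=\int\langle\Phi^{(n)},\mathrm d^n\varphi(x)\rangle\,\mathrm d\mu(x).$$
The functional $f\mapsto\langle\Phi^{(n)},\mathrm d^nf(0)\rangle$ is continuous on $\mathrm E_{p,q}$ for large $p$, so it commutes with the Bochner integral in Proposition 5. By Lemma 4, the right-hand side therefore equals
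$$\langle\Phi^{(n)},\mathrm d^n(C_\mu\varphi)(0)\rangle=n!\,\langle\Phi^{(n)},\varphi^{(n)}\rangle .$$

It follows that the dual $(\mathcal H_{-p})^{-1}_{-q,\mu}$ of $(\mathcal H_p)^1_{q,\mu}$ consists of the sums
$$\Phi=\sum_{n=0}^\infty Q_n^\mu(\Phi^{(n)}),\qquad\|\Phi\|_{-p,-q,\mu}^2=\sum_{n=0}^\infty2^{-nq}|\Phi^{(n)}|_{-p}^2<\infty .$$
The distribution space $(\mathcal N)^{-1}_\mu$ is the inductive limit of these duals.

For $|\theta|_p<\varepsilon_q$, the Appell series of $e_\mu(\theta;\cdot)$, whose kernels are $\theta^{\otimes n}/n!$, converges in $(\mathcal H_p)^1_{q,\mu}$. The $S_\mu$-transform of $\Phi$ is the germ of
$$S_\mu\Phi(\theta):=\langle\!\langle\Phi,e_\mu(\theta;\cdot)\rangle\!\rangle_\mu=\sum_{n=0}^\infty\langle\Phi^{(n)},\theta^{\otimes n}\rangle. \tag{11}$$

### 3.5 Characterization theorems

**Theorem 7.** *The map $C_\mu:(\mathcal N)^1\to\mathcal E^1_{\min}(\mathcal N'_{\mathbb C})$ is a linear homeomorphism. Every test function has a unique expansion $\varphi=\sum_n\langle P_n^\mu,\varphi^{(n)}\rangle$ converging in $(\mathcal N)^1$, and the $\varphi^{(n)}$ are the Taylor kernels of $C_\mu\varphi$.*

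*Proof.* By (7), $C_\mu$ has the bounded inverse $\sum_k(1-C_\mu)^k$ on each $\mathrm E_{p,q}$ with $p\ge p_0$, $q\ge q_0$. Both operators commute with the linking maps, so they are continuous and mutually inverse on the projective limit.

By Lemma 4, applying $C_\mu^{-1}$ to the Taylor series of $C_\mu\varphi$ produces the expansion. Applying $C_\mu$ to any such expansion gives back that Taylor series, which proves uniqueness. $\square$

**Theorem 8.** *The map $S_\mu:(\mathcal N)^{-1}_\mu\to\mathrm{Hol}_0(\mathcal N_{\mathbb C})$ is a linear homeomorphism. If $F$ is holomorphic and bounded on $\{|\theta|_p<\rho\}$, and $h_{p',p}\,\varepsilon_q<\rho$, then*
$$\|S_\mu^{-1}F\|_{-p',-q,\mu}\le\sup_{|\theta|_p<\rho}|F(\theta)|. \tag{12}$$

*Proof.* Let $\Phi\in(\mathcal H_{-p})^{-1}_{-q,\mu}$. On the ball $|\theta|_p<\varepsilon_q/2$, the $n$-th term of (11) is bounded by $2^{-n}\|\Phi\|_{-p,-q,\mu}$. Thus $S_\mu\Phi$ is holomorphic there and bounded by $2\|\Phi\|_{-p,-q,\mu}$. The germ determines the kernels $\Phi^{(n)}$, so $S_\mu$ is injective.

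Given $F$ as in the statement, apply Lemma 1 with $V=\mathcal N_{\mathbb C}$, $K=\mathcal H_{p',\mathbb C}$, $L=\mathcal H_{p,\mathbb C}$ and $r=\varepsilon_q$. For $\Phi=\sum_nQ_n^\mu(F^{(n)})$, inequality (2) gives the bound (12), and (11) gives $S_\mu\Phi=F$.

Hence $S_\mu$ is bijective. Both $S_\mu$ and its inverse are continuous on every step of the respective inductive limit, and therefore on the limit. $\square$

**Remark.** The corresponding estimate in [W95, Corollary 36] requires $e\,h_{p',p}\,\varepsilon_q<\rho$ and has a constant larger than one. The factor $e$ comes from polarization and is absent from (12).

## Bibliography

[ADKS96] Albeverio, S., Daletsky, Yu.L., Kondratiev, Yu.G. and Streit, L. (1996), *Non-Gaussian infinite dimensional analysis.* J. Funct. Anal. **138**, 311–350.

[Bo40] Boas, R.P. (1940), *Expansions of analytic functions.* Trans. Amer. Math. Soc. **48**, 467–487.

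[BG26] Bock, W. and Grothaus, M. (2026), *Characterization of the (fractional) Malliavin–Watanabe–Sobolev spaces $\mathcal D^{\alpha,2}$ via the Bargmann–Segal norm.* arXiv:2603.04594.

[Bu73] Buckholtz, J.D. (1973), *Appell polynomial expansions and biorthogonal expansions in Banach spaces.* Trans. Amer. Math. Soc. **181**, 245–272.

[Da91] Daletsky, Yu.L. (1991), *A biorthogonal analogue of the Hermite polynomials and the inversion of the Fourier transform with respect to a non-Gaussian measure.* Funkts. Anal. Prilozhen. **25**, No. 2, 68–70.

[DGMS19] Defant, A., García, D., Maestre, M. and Sevilla-Peris, P. (2019), *Dirichlet Series and Holomorphic Functions in High Dimensions.* Cambridge University Press.

[Di81] Dineen, S. (1981), *Complex Analysis in Locally Convex Spaces.* North-Holland, Amsterdam.

[FKLOS19] Finkelshtein, D., Kondratiev, Yu., Lytvynov, E., Oliveira, M.J. and Streit, L. (2019), *Sheffer homeomorphisms of spaces of entire functions in infinite dimensional analysis.* J. Math. Anal. Appl. **479**, 162–184. arXiv:1811.10424.

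[Gr88] Grabiner, S. (1988), *Convergent expansions and bounded operators in the umbral calculus.* Adv. Math. **72**, 132–167.

[GJRS15] Grothaus, M., Jahnert, F., Riemann, F. and da Silva, J.L. (2015), *Mittag-Leffler analysis I: Construction and characterization.* J. Funct. Anal. **268**, 1876–1903. arXiv:1407.8308.

[GKS97] Grothaus, M., Kondratiev, Yu.G. and Streit, L. (1997), *Complex Gaussian analysis and the Bargmann–Segal space.* Methods Funct. Anal. Topology **3**, No. 2, 46–64.

[HØUZ96] Holden, H., Øksendal, B., Ubøe, J. and Zhang, T. (1996), *Stochastic Partial Differential Equations.* Birkhäuser, Boston.

[KK99] Kachanovsky, N.A. and Koshkin, S.V. (1999), *Minimality of Appell-like systems and embeddings of test function spaces in a generalization of white noise analysis.* Methods Funct. Anal. Topology **5**, No. 3, 13–25.

[KSS97] Kondratiev, Yu.G., da Silva, J.L. and Streit, L. (1997), *Generalized Appell systems.* Methods Funct. Anal. Topology **3**, No. 3, 28–61. arXiv:math/9908032.

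[KSWY98] Kondratiev, Yu.G., Streit, L., Westerkamp, W. and Yan, J.-A. (1998), *Generalized functions in infinite dimensional analysis.* Hiroshima Math. J. **28**, 213–260. arXiv:math/0211196.

[W95] Westerkamp, W. (1995), *Recent Results in Infinite Dimensional Analysis and Applications to Feynman Integrals.* Dissertation, Universität Bielefeld. arXiv:math-ph/0302066.
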